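\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eex}{\mathcal{E}_{\eta,\xi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Qex}{Q_{\eta,\xi}}
\newcommand{\tex}{\tau_{\eta,\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\nb}{\bar{\mathbf{n}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
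\newcommand{\bb}{\mathbf{b}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Motion of the Saturn ring in nematic liquid crystals with external field: effective flow and hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 6pt
\maketitle

\begin{abstract}
We study the Landau-de Gennes model outside a spherical particle in a magnetic field, in the regime where Alouges, Chambolle and Stantejsky found an effective energy on the surface of the particle. We prove, with no symmetry assumption, that the gradient flow converges as well. The defect line moves on the sphere by its geodesic curvature plus a force proportional to the field and to the height, for as long as this motion is smooth. The field may depend on time. Our method also gives the variational limit with an error of order $\eta$, the magnetic coherence length. We deduce that the dipole and the Saturn ring coexist as local minimizers of the Landau-de Gennes energy itself, that the ring loses its stability at the predicted field, and that the flow shows hysteresis when the field is lowered and raised again.
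\end{abstract}

\section*{Introduction}

A spherical particle that forces the molecules of a nematic liquid crystal to be normal to its surface is incompatible with a uniform alignment far away. The conflict is resolved either by a point defect near one pole (the dipole) or by a line defect around the equator (the Saturn ring). A magnetic field favours the ring, and Stark \cite{Stark} predicted that the transition between the two states is hysteretic.

In the Landau-de Gennes theory this situation is described by the energy
\begin{equation}\label{eq:energy}
\Eex^h(Q)=\int_\Omega e(Q)\dx x\,,\qquad e(Q)=\frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)+\frac{h^2}{\eta^2}g(Q)\,,
\end{equation}
on $\Omega=\mathbb{R}^3\setminus\overline{B_1(0)}$, with radial boundary values. The lengths $\xi$ and $\eta$ are small. The factor $h$ is of order one and allows us to vary the field. For $h=1$ the following is known.
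\begin{enumerate}
\item For $\eta|\ln\xi|\to0$, Alama, Bronsard and Lamy \cite{ABL} computed the leading term of the minimal energy and the optimal profile of the boundary layer.
\item For $\eta|\ln\xi|\to\beta\in(0,\infty)$, Alouges, Chambolle and Stantejsky \cite{ACS1} proved that, among rotationally equivariant maps, $\eta\Eex^h$ converges variationally to
\begin{equation}\label{eq:E0}
\E_0^{h,\tau}(F)=\kappa h\int_F(1-\cos\theta)\dx\omega+\kappa h\int_{F^c}(1+\cos\theta)\dx\omega+\tau|D\chi_F|(\Sp)\,,
\end{equation}
with $\kappa=\sqrt[4]{24}\,s_*$ and $\tau=\frac\pi2s_*^2\beta$. Here $s_*$ is a material constant, $\theta$ is the polar angle, and the boundary of $F\subset\Sp$ is the defect line.
\item The same authors \cite{ACS2} later removed the equivariance and treated general particles, with a limit energy defined on flat chains.
\end{enumerate}
These results are static and identify the energy at leading order. In particular, the hysteresis found in \cite{ACS1} is a property of the limit functional. Variational convergence does not say how a solution of the Landau-de Gennes equations responds to a change of the field.

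We answer this question. Our main result is that a recovery sequence for a smooth set $F(0)$, evolved by the gradient flow of \eqref{eq:energy}, is at each later time a recovery sequence for the set $F(t)$ whose boundary moves with outer normal velocity
\begin{equation}\label{eq:law}
V=-k_g+\frac{2\kappa h(t)}{\tau}\cos\theta\,.
\end{equation}
Here $k_g$ is the geodesic curvature, positive for small discs. We also prove upper and lower bounds that match up to $O(\eta)$, and we construct the local minimizers between which the hysteresis takes place.

The starting point is to regard $Q$ as a map from $\Sp$ to the space of radial profiles. The energy then has the Modica-Mortola form, and its two wells are the two homotopy classes of profiles. A degenerate geodesic distance to one well gives a scalar phase function. Such distances are classical for phase transitions \cite{Baldo} and were used in infinite dimension in \cite{MS}. We estimate the distance between the wells by the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}, which was adapted to the present target in \cite{Chiron,Can}.

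For the flow, we split the dissipation as Sandier and Serfaty do \cite{SS}, and we compare the limit with the smooth solution through a relative energy of the type used in \cite{JS,FLS,HL}. Related limits are known for Ginzburg-Landau vortex lines \cite{BOS} and for the nematic-isotropic interface \cite{LL}. The additional difficulty here is that the force on the line comes from the torque of the boundary layer, and this layer degenerates at the poles. When the line crosses a pole, the Gronwall argument becomes singular, and it closes only because an explicit constant is smaller than $4$.

The first two sections contain the definitions and the statements. Section three constructs the phase function and proves the lower bound, and section four gives the matching upper bound. Section five treats the gradient flow. The last section is about local minimizers and hysteresis.

\section{Definitions and preliminaries}

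Let $\Sym$ be the space of symmetric traceless $3\times3$ matrices, with $|Q|^2=\tr(Q^2)$. For $a,b,c>0$ the bulk potential is
\[
f(Q)=C-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4(\tr(Q^2))^2\,,
\]
where $C$ is such that $\min f=0$. Its zero set is
\[
\N=\Big\{s_*\Big(\nn\otimes\nn-\frac13\id\Big):\nn\in\Sp\Big\}\,,\qquad s_*=\frac{b+\sqrt{b^2+24ac}}{4c}\,.
\]
We write $Q_b(\omega)$ and $Q_\infty$ for the elements of $\N$ with $\nn=\omega$ and $\nn=\ee_3$. From here on $c$ and $C$ denote positive constants that may change from line to line.

\begin{definition}
The \emph{singular} field potential is $g(Q)=\sqrt{2/3}-Q_{33}/|Q|$, with $g(0)=0$. A field potential $g:\Sym\to[0,\infty)$ is \emph{regular} if it is smooth, bounded with all its derivatives, invariant under rotations about $\ee_3$, and equal to the singular one on $\N$.
\end{definition}

In both cases $g=c_*^2(1-n_3^2)$ on $\N$ with $c_*^2=\sqrt{3/2}$, so that $\kappa=2s_*c_*$. The singular potential is the one of \cite{ABL,ACS1}. It is discontinuous at $0$ and has to be smoothed there before one can write down a gradient flow. Multiplying it by a cut-off in $|Q|$ gives a regular potential. Unless we say otherwise, $g$ is of either kind.

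\begin{proposition}[Properties of $f$ and $g$]\label{prop:fg}
There is $\delta_0>0$ such that the following holds.
\begin{enumerate}
\item $f(Q)\geq c\dist^2(Q,\N)$ and $|Q|^4\leq C(1+f(Q))$.
\item If $\dist(Q,\N)\leq\delta_0$, the largest eigenvalue of $Q$ is simple. We call a corresponding unit eigenvector $\nn$ a director. The nearest point of $\N$ is $\R(Q)=s_*(\nn\otimes\nn-\frac13\id)$, and
\[
\big|\sqrt{g(Q)}-\sqrt{g(\R(Q))}\big|\leq C\dist(Q,\N)\,.
\]
Along an $H^1$ curve $q$ in this neighbourhood, $s_*^2|\nn'|^2\leq(1+C\dist(q,\N))\frac12|q'|^2$.
\item $c|Q-Q_\infty|^2\leq f(Q)+g(Q)\leq C(|Q-Q_\infty|^2+|Q-Q_\infty|^4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item and the formula for $\R$ are standard, see \cite{ACS1,Can}. The square root of a non-negative $C^2$ function is locally Lipschitz. If $\lambda_1>\lambda_2$ are the two leading eigenvalues of $q$, differentiating $q\nn=\lambda_1\nn$ gives $|q'|^2\geq2(\lambda_1-\lambda_2)^2|\nn'|^2$. This proves the second item. The lower bound in the third follows from the first two, and the upper bound from Taylor's formula at $Q_\infty$.
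\end{proof}

A loop in the $\delta_0$-neighbourhood of $\N$ is called \emph{odd} if its director changes sign after one turn. This property is invariant under homotopy.

\section{Scaling and statement of results}

The admissible class is
\[
\A=\{Q\in Q_\infty+H^1(\Omega,\Sym):Q=Q_b\text{ on }\Sp\}\,.
\]
No symmetry is imposed. For $Q\in\A$, let $F_Q$ be the set of those $\omega\in\Sp$ for which the largest eigenvalue of $Q(r\omega)$ is simple for all $r\geq1$, and the continuous director that equals $\omega$ at $r=1$ tends to $+\ee_3$ as $r\to\infty$. This is the meaning of the set $F$ in \cite{ACS1}. Limits are taken along sequences with
\begin{equation}\label{eq:regime}
\eta,\xi\to0\,,\qquad\eta|\ln\xi|\to\beta\in(0,\infty)\,,\qquad\tau:=\frac\pi2s_*^2\beta\,.
\end{equation}
We call $\Qex\in\A$ a \emph{recovery sequence} for $F$ at the field $h$ if $|F_{\Qex}\triangle F|\to0$ and $\eta\Eex^h(\Qex)\to\E_0^{h,\tau}(F)$. The index $h$ is omitted when $h=1$.

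For regular $g$ and a smooth positive function $h(t)$, the gradient flow is
\begin{equation}\label{eq:flow}
\partial_tQ=\Delta Q-\frac1{\xi^2}Df(Q)-\frac{h(t)^2}{\eta^2}Dg(Q)\,,\qquad Q(t)\in\A\,,
\end{equation}
where $D$ is the gradient in $\Sym$. The nonlinearity is Lipschitz from bounded subsets of $\A$ to $L^2$, and the energy controls the $H^1$ norm. By the standard theory, each datum in $\A$ gives a unique solution with $Q-Q_\infty\in C([0,T];H^1)\cap H^1(0,T;L^2)\cap L^2(0,T;H^2)$.

\begin{theorem}[Effective flow]\label{thm:flow}
Assume \eqref{eq:regime}, let $g$ be regular and let $h:[0,T]\to(0,\infty)$ be real analytic. Let $F(t)\subset\Sp$, $0\leq t\leq T$, be a smooth family of smooth open sets that moves by \eqref{eq:law}, with $\pm\ee_3\notin\partial F(0)$. The boundary may be empty or disconnected. Let $\Qex$ solve \eqref{eq:flow}, and suppose that $\Qex(0)$ is a recovery sequence for $F(0)$ at the field $h(0)$. Then
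\begin{equation}\label{eq:conv}
|F_{\Qex(t)}\triangle F(t)|+\big|\eta\Eex^{h(t)}(\Qex(t))-\E_0^{h(t),\tau}(F(t))\big|\to0
\end{equation}
uniformly on $[0,T]$. Moreover, for every $t$, in the sense of measures,
\begin{equation}\label{eq:measure}
\eta\,e(\Qex(t))\dx x\wto\kappa h(t)\big(1-(2\chi_{F(t)}-1)\cos\theta\big)\mathcal{H}^2|_{\Sp}+\tau\,\mathcal{H}^1|_{\partial F(t)}\,.
\end{equation}
\end{theorem}

The second theorem is a quantitative form of the variational limit. It does not need \eqref{eq:regime}. The correct line tension for given $\eta$ and $\xi$ is
\[
\tex=\frac\pi2s_*^2\,\eta\ln\frac\eta\xi\,.
\]

\begin{theorem}[Effective energy with error bounds]\label{thm:static}
There are $C,\eta_0>0$ such that the following holds for $\eta\leq\eta_0$ and $0<\xi\leq\eta^2$.
\begin{enumerate}
\item There is a map $\A\ni Q\mapsto u_Q\in W^{1,1}(\Sp,[0,1])$, sequentially continuous from the weak $H^1$ topology to $L^1$, such that for all $Q\in\A$
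\begin{gather}
\|u_Q-\chi_{F_Q}\|_{L^1}\leq C\,\frac{\eta\Eex(Q)}{\ln(\eta/\xi)}\,,\label{eq:uF}\\
\eta\Eex(Q)\geq\int_0^1\E_0^{\tex-C\eta}(\{u_Q>z\})\dx z+2\kappa|\{0<u_Q<1\}|-C\eta\,.\label{eq:lower}
\end{gather}
\item If $F$ is smooth, $\pm\ee_3\notin\partial F$ and $\eta$ is small depending on $F$, there is $Q\in\A$ with $|F_Q\triangle F|\leq C_F\eta$ and
\[
\eta\Eex(Q)\leq\E_0^{\tex}(F)+C_F\,\eta\big(1+\tex\mathcal{H}^1(\partial F)\big)\,.
\]
\item The minimal energy satisfies
\[
\Big|\min_\A\Eex-\min\Big\{\frac{2\pi\kappa}\eta+\pi^2s_*^2\ln\frac\eta\xi\,,\ \frac{4\pi\kappa}\eta\Big\}\Big|\leq C\,.
\]
\end{enumerate}
\end{theorem}

In the regime \eqref{eq:regime}, the first item gives compactness and the $\Gamma$-liminf inequality in the whole class $\A$. Indeed, if $\eta\Eex(Q)$ is bounded, then $u_Q$ is bounded in $BV$ by the coarea formula, and its limits are characteristic functions by \eqref{eq:uF}. The second item and approximation by smooth sets give a recovery sequence for every set of finite perimeter.

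Let $F_\theta$ be the cap of points with polar angle less than $\theta$. The Saturn ring is $F_{\pi/2}$, and the two dipoles are $\emptyset$ and $\Sp$. Local minimizers are understood in $\A$ with the $H^1$ topology.

\begin{theorem}[Local minimizers]\label{thm:local}
Assume \eqref{eq:regime} and let $\eta$ be small.
\begin{enumerate}
\item There are local minimizers $Q^{DP}$ of $\Eex$ that form a recovery sequence for $\emptyset$, with $\eta\Eex(Q^{DP})=4\pi\kappa+O(\eta)$.
\item If $\tau<2\kappa$, there are local minimizers $Q^{SR}$ that form a recovery sequence for $F_{\pi/2}$, with $\eta\Eex(Q^{SR})=2\pi(\kappa+\tex)+O(\eta)$. Along every continuous path in $\A$ from $Q^{DP}$ to $Q^{SR}$,
\[
\sup\eta\Eex\geq4\pi\kappa+\frac{\pi\tex^2}{2\kappa}-C\eta\,.
\]
\item If $\tau>2\kappa$, no recovery sequence for $F_{\pi/2}$ consists of local minimizers.
\end{enumerate}
\end{theorem}

\begin{corollary}[Motion of a parallel ring]\label{cor:loop}
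Assume \eqref{eq:regime}, let $g$ be regular and let $h:[0,\infty)\to(0,\infty)$ be real analytic. Let $\Qex(0)$ be any recovery sequence for $F_{\theta_0}$ at the field $h(0)$, where $0<\theta_0<\pi$. Let $\theta(t)$ solve
\begin{equation}\label{eq:ode}
\dot\theta=\cos\theta\Big(\frac{2\kappa h(t)}\tau-\frac1{\sin\theta}\Big)\,,\qquad\theta(0)=\theta_0\,,
\end{equation}
and stay constant once it reaches $0$ or $\pi$. Then \eqref{eq:conv} holds with $F(t)=F_{\theta(t)}$, locally uniformly on $[0,\infty)$. It holds uniformly on $[0,\infty)$ if $h\equiv1$ and $\theta(t)$ tends to $0$, to $\pi$, or, when $\tau<2\kappa$, to $\pi/2$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item In Theorem \ref{thm:flow} the line may cross the poles. The analyticity of $h$ and the condition on $\partial F(0)$ only serve to exclude that it leaves a pole with contact of infinite order in time.
\item We do not prove convergence beyond a time at which two arcs of the line collide, and we do not address the exact equivariance of minimizers conjectured in \cite{ACS1}.
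\end{enumerate}
\end{remark}

\paragraph{Normalization.} Replace $Q$ by $Q/s_*$, $h$ by $h/\max h$ and $\eta$ by $s_*\eta/(c_*\max h)$, and rescale $f$ and $g$ accordingly. The flow keeps its form. The quantities $\eta\Eex^h$, $\kappa h$, $\tau$ and, up to $O(\eta)$, $\tex$ are all divided by $s_*c_*\max h$. In the proofs we may therefore assume
\[
s_*=c_*=1\,,\qquad\kappa=2\,,\qquad c\leq h\leq1\,,\qquad\eps:=\xi/\eta\leq C\eta\,.
\]

\section{Lower bound}

\subsection{Radial profiles}

For $Q\in\A$ and $\omega\in\Sp$ we set $q(s)=q_\omega(s)=Q(r\omega)$, where $r=\eu^{\eta s}$ and $s\geq0$. A prime denotes the derivative in $s$. With $k=\frac{\eta^2}2|\nabla_\omega q|^2$ and $U=\eps^{-2}f(q)+h^2g(q)$,
\begin{equation}\label{eq:cyl}
\eta\Eex^h(Q)=\int_{\Sp}\int_0^\infty\Big(rk+\frac r2|q'|^2+r^3U\Big)\dx s\dx\omega\,.
\end{equation}
Define
\[
K=\int_0^\infty k\dx s\,,\qquad J=\int_0^\infty\Big(\frac12|q'|^2+U\Big)\dx s\,,\qquad J_0=\int_0^\infty\Big(\frac12|q'|^2+\frac{f(q)}{2\eps^2}\Big)\dx s\,.
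\]
What is lost by dropping the weights in \eqref{eq:cyl} controls the energy away from the particle:
\begin{equation}\label{eq:N}
N:=\eta\Eex^h(Q)-\int_{\Sp}(K+J)\dx\omega\geq\eta\int_\Omega\Big(1-\frac1r\Big)e(Q)\dx x\,.
\end{equation}
The space of profiles is $\PP=\Sp\times(Q_\infty+L^2((0,\infty),\Sym))$. A path $\gamma=(\omega,q)$ in $\PP$ has speed $|\dot\gamma|=(2|\dot\omega|^2+\|\dot q\|_{L^2}^2)^{1/2}$. We regard $J$ and $J_0$ as functions on $\PP$, equal to $+\infty$ unless $q-Q_\infty\in H^1$ and $q(0)=Q_b(\omega)$. The function $J_0$ is lower semicontinuous and does not depend on $h$. Finally we put
\[
a_\pm(\omega)=2h(1\mp\omega_3)\,,\qquad a_u=ua_++(1-u)a_-\,,\qquad\vv(\nn)=\ee_3-n_3\nn\,.
\]

\begin{lemma}\label{lem:ray}
There is $c_1>0$ with the following properties.
\begin{enumerate}
\item If $\eps J_0\leq c_1$, then $\dist(q,\N)\leq C\sqrt{\eps J_0}\leq\delta_0/2$. The director $\nn$ with $\nn(0)=\omega$ tends to $\sigma\ee_3$ for a sign $\sigma=\pm1$, and $\sigma$ is continuous on $\{\eps J_0\leq c_1\}\subset\PP$.
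\item Let $J\leq8$. Put $\ww=\nn'-\sigma h\vv(\nn)$ and $e_\perp=\big|\frac12|q'|^2-|\nn'|^2\big|+\eps^{-2}f(q)$. Then $\int_0^\infty\big|g(q)-|\vv(\nn)|^2\big|\dx s\leq C\eps$ and
\begin{equation}\label{eq:bog}
J\geq a_\sigma-C\eps\,,\qquad J=a_\sigma+\int_0^\infty(|\ww|^2+e_\perp)\dx s+O(\sqrt\eps)\,.
\end{equation}
If $\nb$ solves $\nb'=\sigma h\vv(\nb)$ with $\nb(0)=\omega$, then
\begin{equation}\label{eq:gron}
|\nn-\nb|(s)\leq\int_0^s\eu^{h(s-\tilde s)}|\ww(\tilde s)|\dx{\tilde s}\,.
\end{equation}
\end{enumerate}
\end{lemma}

The curve $\nb$ is the optimal profile of \cite{ABL}.

\begin{proof}
Since $q(0)\in\N$, we have $\dist^2(q,\N)\leq2\int\dist(q,\N)|q'|\leq C\eps J_0$. The director converges because $q\to Q_\infty$. On a sublevel set of $J_0$, convergence in $\PP$ implies uniform convergence of $q$, hence of $\nn$. This proves the first item.

If $J\leq8$, then $\|\dist(q,\N)\|_{L^2}\leq C\eps$. As $g(\R(q))=|\vv(\nn)|^2$, Proposition \ref{prop:fg} gives the estimate for $g$. Note that $2\sigma h\int\vv(\nn)\cdot\nn'=2\sigma h\int n_3'=a_\sigma$. Hence
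\[
J\geq h\int\sqrt{2g(q)}\,|q'|\geq2h\int\big(|\vv(\nn)|-C\dist(q,\N)\big)|\nn'|\geq a_\sigma-C\eps\,.
\]
For the same reason $\int(|\nn'|^2+h^2|\vv(\nn)|^2)=a_\sigma+\int|\ww|^2$. The negative part of $\frac12|q'|^2-|\nn'|^2$ is at most $C\sqrt\eps|q'|^2$, and \eqref{eq:bog} follows. Finally $|\vv(\nn)-\vv(\nb)|=|(\nn\otimes\nn-\nb\otimes\nb)\ee_3|\leq|\nn-\nb|$, so \eqref{eq:gron} follows from Gronwall's lemma.
\end{proof}

\subsection{The cost of a change of sign}

A path of profiles is a map of two variables, and it must contain a defect if the sign changes. We need the Jerrard-Sandier bound with a constant that does not depend on the domain, so we include the proof.

For $Q\in H^1_{\mathrm{loc}}(\mathbb{R}^2,\Sym)$ let $e_0=\frac12|\nabla Q|^2+\frac1{2\eps^2}f(Q)$, let $\widetilde Q(x)$ be the mean of $Q$ on $B_\eps(x)$, and let $\Sigma=\{x:\int_{B_\eps(x)}e_0\geq c_0\}$ for a small fixed $c_0>0$. By Poincar\'e's inequality, $\dist(\widetilde Q,\N)\leq C\sqrt{c_0}$ outside $\Sigma$.

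\begin{lemma}\label{lem:ball}
Suppose that $\Sigma$ lies in an open rectangle and that $\widetilde Q$ is odd on the boundary of this rectangle. Then for all $\rho\geq\eps$
\[
\int_{\{\dist(\cdot,\Sigma)\leq2\rho\}}e_0\dx x\geq\frac\pi2\ln\frac\rho\eps-C\,.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(r)=\pi\ln(1+C_1^{-1}\sqrt{r/\eps})$ with $C_1$ large. This function is increasing and subadditive, $\Lambda(2\eps)\leq c_0$, and $\Lambda'(r)=\frac\pi2(r+C_1\sqrt{\eps r})^{-1}$.

Consider a circle of radius $r\geq\eps$ outside $\Sigma$, on which $Q$ is $H^1$ and $\widetilde Q$ is odd. We claim that the integral $I$ of $e_0$ over it is at least $\Lambda'(r)$. We may assume $I\leq\min\{c_0/\eps,\pi/(2r)\}$. Then $Q$ oscillates by at most $C\sqrt{c_0}$ on arcs of length $\eps$, and the trace inequality on the discs $B_\eps(x)$ gives $|Q-\widetilde Q|\leq C\sqrt{c_0}$ on the circle. So $Q$ is odd as well, and its director has length at least $\pi$. Moreover $\dist^2(Q,\N)\leq C\eps I$ on the circle. Proposition \ref{prop:fg} yields
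\[
\frac\pi{2r}\leq(1+C\sqrt{\eps I})\,I\leq(1+C\sqrt{\eps/r})\,I\,,
\]
which proves the claim.

Take a maximal family of disjoint discs $B_\eps(x_1),\dots,B_\eps(x_m)$ with centres in $\Sigma$. Each has energy at least $\Lambda(2\eps)$. If $2m\eps\geq\rho$, their total energy is at least $\Lambda(\rho)$ and we are done. Otherwise we start from the discs $B_{2\eps}(x_i)$, which cover $\Sigma$. Whenever two closed discs meet, we replace them by one that contains both and whose radius is the sum of their radii. We obtain disjoint closed discs, and by subadditivity a disc of radius $r$ among them has energy at least $\Lambda(r)$. The map $\widetilde Q$ is odd on the boundary of one of them. We dilate this disc until it meets another one, merge, and repeat. By the claim, the energy bound is preserved. We stop when the sum of the radii is $\rho$. All discs meet $\Sigma$, and their total energy is at least $\Lambda(\rho)\geq\frac\pi2\ln(\rho/\eps)-C$.
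\end{proof}

\begin{lemma}\label{lem:path}
Let $1\leq\ell\leq c_1/\eps$. Let $\gamma$ be an absolutely continuous path in $\PP$ whose end points satisfy $J_0\leq\ell$ and have opposite signs. Then
\[
\int_{\{J_0(\gamma)>\ell\}}\sqrt{2J_0(\gamma)}\,|\dot\gamma|\geq\frac\pi2\ln\frac1{\eps\ell}-C\,.
\]
\end{lemma}

\begin{proof}
Taking $C$ large, we may assume that $\eps\ell$ is small. The two parameter sets $\{J_0\leq\ell,\ \sigma=\pm1\}$ are closed and disjoint. After passing to a subinterval we may thus assume $J_0>\ell$ between the end points. Call the integral $I$; we may assume $I\leq\frac\pi2\ln(1/\eps)$.

Parametrize first by arc length $l$, and then by $y=\int(2J_0)^{-1/2}\dx l\in[0,Y]$. The integrand is positive almost everywhere, so the path stays absolutely continuous. Now $|\dot\gamma|^2=2J_0$ and
\[
\int_0^Y\Big(|\dot\omega|^2+\frac12\|\dot q\|_{L^2}^2+J_0\Big)\dx y=I\,.
\]
Let $Q(y,s)$ be the value at $s$ of the profile $\gamma(y)$. We extend $Q$ from the half strip $S=[0,Y]\times[0,\infty)$ to $\mathbb{R}^2$ by composing with the nearest point projection onto $S$. Then $Q\in H^1_{\mathrm{loc}}$. Since $\frac12|\partial_yQ_b(\omega)|^2=|\dot\omega|^2$ and $\ell\geq1$, its energy within distance $1/\ell$ of $S$ is at most $I+2$.

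A disc of radius $\eps$ that misses $S$ has energy at most $2\eps(I+2\ell)<c_0$. Hence $\Sigma$ lies within distance $\eps$ of $S$, and it is bounded. Consider the rectangle $(-1,Y+1)\times(-1,R)$ with $R$ large. On its top side $\widetilde Q$ is close to $Q_\infty$. On the other three sides $|\widetilde Q-Q|\leq C\sqrt{\eps(I+\ell)}$, and the director of $Q$ runs from $\sigma\ee_3$ through $\omega(0)$ and $\omega(Y)$ to $-\sigma\ee_3$. So $\widetilde Q$ is odd, and Lemma \ref{lem:ball} with $\rho=1/(4\ell)$ concludes the proof.
\end{proof}

\subsection{The phase function}

We split the energy of a profile into a line part and a surface part,
\[
P=(J_0-8)_+\,,\qquad A=J-P\,.
\]

\begin{proposition}\label{prop:phase}
Let $L=\frac\pi2\ln(1/\eps)-C$ with $C$ large. There is a universally measurable function $u:\PP\to[0,1]$, independent of $h$, such that
\begin{equation}\label{eq:usigma}
\Big|u-\frac{1+\sigma}2\Big|\leq\frac\pi{2L}\ln^+\frac{J_0}8\qquad\text{on }\{\eps J_0\leq c_1\}\,,
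\end{equation}
and such that for every absolutely continuous path $\gamma:[0,1]\to\PP$
\begin{equation}\label{eq:upper-gradient}
L\,|u(\gamma(1))-u(\gamma(0))|\leq\int_0^1\sqrt{2P(\gamma)}\,|\dot\gamma|\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varpi$ be the probability measure on $[8,\infty)$ with distribution function $\sqrt{1-8/\ell}$. Then $\sqrt{2P}=\sqrt{2J_0}\int\chi_{\{J_0>\ell\}}\dx\varpi(\ell)$ and $\int\ln\ell\dx\varpi<\infty$. Suppose that the end points of $\gamma$ have opposite signs and that $J_0$ takes the values $\ell_0,\ell_1\leq c_1/\eps$ there. We apply Lemma \ref{lem:path} at the level $\max\{\ell,\ell_0,\ell_1\}$; its conclusion is trivial above $c_1/\eps$. Integrating in $\ell$ gives
\begin{equation}\label{eq:distance}
\int_0^1\sqrt{2P(\gamma)}\,|\dot\gamma|\geq L-\frac\pi2\ln^+\frac{\ell_0}8-\frac\pi2\ln^+\frac{\ell_1}8\,.
\end{equation}
For a point of $\PP$, let $\Phi$ be the infimum of
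\[
\frac\pi2\ln^+\frac{J_0(\gamma(0))}8+\int_0^1\sqrt{2P(\gamma)}\,|\dot\gamma|
\]
over all paths that end at this point and start in $\{\eps J_0\leq c_1,\ \sigma=-1\}$. Put $u=\min\{1,\Phi/L\}$. Constant paths give \eqref{eq:usigma} for $\sigma=-1$, and \eqref{eq:distance} gives it for $\sigma=1$. Concatenation of paths gives \eqref{eq:upper-gradient}. Each set $\{\Phi<z\}$ is the continuous image of a Borel subset of the Polish space of $W^{1,1}$ paths. It is therefore analytic, hence universally measurable.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:static}]
The argument applies to every $h\in[c,1]$. Set $u_Q(\omega)=u(\omega,q_\omega)$; we usually just write $u$. By \eqref{eq:usigma}, $|u-\chi_{F_Q}|\leq CJ/L$ if $\eps J_0\leq c_1$, and this is trivial otherwise. Integration gives \eqref{eq:uF}.

Let $M$ be the quadratic form $M(Y,Y)=\eta^2\int_0^\infty|Y\cdot\nabla_\omega q|^2\dx s$ on $T_\omega\Sp$, so that $\tr M=2K$. The map $\omega\mapsto q_\omega-Q_\infty$ belongs to $H^1(\Sp;L^2)$. In a chart, it is absolutely continuous along almost every line of any given direction. Applying \eqref{eq:upper-gradient} on these lines, for a countable dense set of directions, we get $u\in W^{1,1}(\Sp)$ and, almost everywhere,
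\begin{equation}\label{eq:MM}
\eta L\,|Y\cdot\nabla u|\leq\sqrt{2P}\,\sqrt{M(Y,Y)+2\eta^2|Y|^2}\qquad\text{for all }Y\in T_\omega\Sp\,.
\end{equation}
In particular $\eta L|\nabla u|\leq K+P+\eta^2$.

If $J\leq8$, then $A=J$ and $u=(1+\sigma)/2$. If $J>8$, then $A\geq8\geq2a_u$ and $A\geq J-J_0\geq\frac12\int\eps^{-2}f(q)$. With \eqref{eq:bog} we obtain in both cases
\begin{equation}\label{eq:A}
A-a_u\geq4\chi_{\{J>8\}}-C\eps\,,\qquad\int_0^\infty\frac{f(q)}{\eps^2}\dx s\leq4(A-a_u)+C\sqrt\eps\,.
\end{equation}
It follows that
\[
\eta\Eex^h(Q)=N+\int_{\Sp}(K+P+A)\geq\int_{\Sp}\big(a_u+\eta L|\nabla u|\big)+4|\{0<u<1\}|-C\eta\,.
\]
By the coarea formula this is \eqref{eq:lower}.

Finally, fix $\eta$ and $\xi$, and let $Q_0,Q_1$ lie in a bounded subset of $\A$. The energy is bounded on the segment between them, so \eqref{eq:upper-gradient} gives $\|u_{Q_1}-u_{Q_0}\|_{L^1}^2\leq C\int_\Omega r^{-3}|Q_1-Q_0|^2\dx x$. The embedding of $H^1(\Omega)$ into $L^2(\Omega,r^{-3}\dx x)$ is compact, and the weak continuity follows.
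\end{proof}

Inequality \eqref{eq:MM} also constrains the limits of the line energy. Assume \eqref{eq:regime}, so that $\eta L\to\tau$. Suppose that $u$ tends to a characteristic function $\chi$ with $-D\chi=\nu\mu$, $\mu=|D\chi|$, and that $K,P,M$ tend weakly to measures $\bar K,\bar P,\bar M$. Then for all continuous functions $\alpha$ and tangent fields $Y$
\begin{equation}\label{eq:psd}
\tau\int\alpha\,Y\cdot\nu\dx\mu\leq\int\alpha^2\dx{\bar P}+\frac12\int\dx{\bar M}(Y,Y)\,.
\end{equation}
In the next lemma we identify these measures with their densities with respect to a common dominating measure, and we extend $\nu$ to a Borel unit field on $\Sp$.

\begin{lemma}\label{lem:equi}
If \eqref{eq:psd} holds, then $y:=\bar K+\bar P-\tau\mu\geq0$ and
\[
|\bar M-2\bar K\,\nu\otimes\nu|\leq Cy\,,\qquad\Big|\bar K-\frac\tau2\mu\Big|\leq C\big(y+\sqrt{\tau\mu y}\big)\,.
\]
\end{lemma}

\begin{proof}
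Inequality \eqref{eq:psd} holds pointwise for the densities. Optimizing in $\alpha$ gives $\bar M\geq2K_0\,\nu\otimes\nu$, where $K_0=\tau^2\mu^2/(4\bar P)$, and $K_0=0$ where $\mu=0$. Thus
\[
y=(\bar K-K_0)+\big(\sqrt{K_0}-\sqrt{\bar P}\big)^2
\]
is a sum of two non-negative terms. The non-negative form $\bar M-2K_0\,\nu\otimes\nu$ has trace at most $2y$, and $|K_0-\frac\tau2\mu|=\sqrt{K_0}\,|\sqrt{K_0}-\sqrt{\bar P}|\leq\sqrt{(\tau\mu+y)y}$.
\end{proof}

For a recovery sequence, all inequalities in the lower bound become equalities in the limit. By \eqref{eq:A} and Lemma \ref{lem:equi} we then have
\begin{equation}\label{eq:recovery}
N\to0\,,\quad\|A-a_u\|_{L^1}\to0\,,\quad|\{J>8\}|\to0\,,\quad K+P\wto\tau\mu\,,\quad M\wto\tau\,\nu\otimes\nu\,\mu\,.
\end{equation}
In particular, \eqref{eq:measure} follows from \eqref{eq:conv} and \eqref{eq:N}.

\section{Upper bound}

As in \cite{ABL,ACS1}, we use the optimal profiles away from $\Gamma=\partial F$ and insert a defect of degree one half along $\Gamma$. A point defect is allowed above each pole.

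\begin{proof}[Proof of the second part of Theorem \ref{thm:static}]
\textit{Step 1 (Optimal profiles).} Let $d$ be the signed distance to $\Gamma$, negative in $F$, and let $\ee_\rho=(\omega_1,\omega_2,0)/\sin\theta$. We use directors $\nn=\cos\phi\,\ee_3+\sin\phi\,\ee_\rho$ and $q=\nn\otimes\nn-\frac13\id$. The optimal profiles have the angles
\[
\phi_\pm=2\arctan\big(\eu^{\mp s}\tan(\theta/2)\big)\,.
\]
Where $|d|\geq\eta$ and $\sin\theta\geq\eta$, we take $\phi_+$ on $F$ and $\phi_-$ on $F^c$. Then $J=a_\pm$, with density $2\sin^2\phi_\pm$, and $\sin\phi_\pm=1/\cosh(s\mp\ln\tan(\theta/2))$. The weights in \eqref{eq:cyl} therefore add at most $C\eta(1+|\ln\sin\theta|)$, which is integrable on $\Sp$. Since $k=2\eta^2\sin^2\phi_\pm/\sin^2\theta$, the tangential energy is at most $C\eta^2|\ln\eta|$. This region contributes at most $\int_{\Sp}a_{\chi_F}+C\eta$.

\textit{Step 2 (The line).} In $\{|d|<\eta\}$ put $y=d/\eta$. Let $\zeta(y)$ be smooth, equal to $0$ for $y\leq-\frac12$ and to $1$ for $y\geq\frac12$. Fix a smooth map $\Theta$ from $([-1,1]\times[0,\infty))\setminus\{(0,1)\}$ to $\mathbb{R}/\pi\mathbb{Z}$ that vanishes for $|y|=1$ and for $s=0$, equals $\pi\zeta(y)$ for $s\geq2$, and equals $\pm\frac12\arg(y+i(s-1))$ near $(0,1)$. It exists because the values prescribed on the boundary of $[-1,1]\times[0,2]$ have degree $\pm1$. With $\rho=|(y,s-1)|$, set
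\[
\phi=(1-\zeta)\phi_++\zeta\phi_--\Theta\,,\qquad q=\min\{1,\rho/\eps\}\Big(\nn\otimes\nn-\frac13\id\Big)\,.
\]
This matches Step 1 and the boundary condition. For $s\geq2$, $q-Q_\infty$ and its derivatives in $y$, in $s$ and along $\Gamma$ are $O(\eu^{-s})$. For $s\leq2$, the density $k+\frac12|q'|^2+U$ is at most $\frac1{4\rho^2}+\frac C\rho$ if $\rho>\eps$, and at most $C\eps^{-2}$ otherwise. The strip contributes at most $\eta\mathcal{H}^1(\Gamma)(1+C_F\eta)(\frac\pi2\ln\frac1\eps+C_F)$.

\textit{Step 3 (The poles).} In the variables $z=(\omega_1,\omega_2)/\eta$ and $s$, each remaining region is a cylinder $\{|z|<1,\ s>0\}$. The director is given on its boundary and is uniformly Lipschitz there. For $s\geq S:=2|\ln\eta|$ it makes an angle $O(\eu^{S-s})$ with $\pm\ee_3$. On this part we extend it by multiplying the angle by $|z|$. On $\{|z|<1,\ 0<s<S\}$ we then extend it to be constant along rays from the centre. In three dimensions this is an $H^1$ map, with energy at most $CS^3$. The contribution to \eqref{eq:cyl} is at most $C\eta^2S^3\leq C\eta$.

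The sets $F_Q$ and $F$ agree on the region of Step 1, and the proof is complete.
\end{proof}

\section{Convergence of the gradient flow}

In this section $Q=\Qex$ is as in Theorem \ref{thm:flow}. We pass to subsequences freely, since the limit will be identified. We write $\lambda=-\dot h/h$ and $a=a_+-a_-=-4h\cos\theta$.

\subsection{Compactness}

The energy identity reads
\begin{equation}\label{eq:dissipation}
\frac{\mathrm d}{\mathrm dt}\,\eta\Eex^h(Q)=-\eta\|\partial_tQ\|_{L^2}^2-\frac{2\lambda h^2}\eta\int_\Omega g(Q)\dx x\,.
\end{equation}
So $\eu^{-Ct}\eta\Eex^h(Q)$ is non-increasing and $\eta\int_0^T\|\partial_tQ\|_{L^2}^2$ is bounded. By Helly's theorem, $\eta\Eex^{h(t)}(Q(t))$ tends to some $\E(t)$ for every $t$. Applying \eqref{eq:upper-gradient} to the paths $t\mapsto(\omega,q_\omega(t))$ gives
\begin{equation}\label{eq:velocity}
\eta L|\partial_tu|\leq\sqrt{2P}\,\eta\|\partial_tq\|_{L^2}\,,\qquad\int_{\Sp}\eta^2\|\partial_tq\|_{L^2}^2\dx\omega\leq\eta\|\partial_tQ\|_{L^2}^2\,.
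\end{equation}
Thus $u$ is bounded in $C^{1/2}([0,T];L^1)$, and in $BV(\Sp)$ at each time. It converges in $C([0,T];L^1)$ to characteristic functions $\chi(t)$, and we write $-D\chi(t)=\nu\mu$ as before. By the lower bound,
\[
D(t):=\E(t)-\int_{\Sp}a_\chi\dx\omega-\tau\mu(\Sp)\geq0\qquad\text{for every }t\,.
\]
Let $\bar K,\bar P,\bar M$ and $j\geq0$ be the weak-$*$ limits of $K,P,M$ and $A-a_u$ as bounded families of measures on $\Sp$ indexed by $t$. Let $\bar N$ be the weak-$*$ limit of $N$ in $L^\infty(0,T)$. For almost every $t$, inequality \eqref{eq:psd} holds and
\begin{equation}\label{eq:D}
D=\bar N+j(\Sp)+y(\Sp)\,,\qquad y=\bar K+\bar P-\tau\mu\geq0\,.
\end{equation}
Our goal is to show that $\chi=\chi_F$ and $D=0$.

\subsection{The torque of the boundary layer}

For $Z\in H^1(\Omega,\Sym)$, let $\delta\E(Z)$ be the derivative of $\eta\Eex^h$ at $Q(t)$ in the direction $Z$. If $Z\in H^1_0$, then $\delta\E(Z)=-\eta\int_\Omega\partial_tQ:Z$. Consequently
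\begin{equation}\label{eq:negligible}
Z\in H_0^1\,,\quad\eta\int_0^T\|Z\|_{L^2}^2\dx t\to0\qquad\Longrightarrow\qquad\int_0^T\delta\E(Z)\dx t\to0\,.
\end{equation}
We use two kinds of variations. If $Y$ is a bounded Lipschitz vector field on $\Omega$, tangent to $\partial\Omega$, an integration by parts gives
\begin{equation}\label{eq:inner}
\delta\E(Y\cdot\nabla Q)=\eta\int_\Omega\sum_{i,l}\big(\partial_iQ:\partial_lQ-e(Q)\delta_{il}\big)\partial_iY_l\dx x\,.
\end{equation}
For $\bb\in\mathbb{R}^3$, let $[\bb,q]$ be the commutator of the matrix $x\mapsto\bb\times x$ with $q$. Let $\bb(t,\omega,s)$ be Lipschitz and zero for $s\geq1/h$, and write $\bb_0$ for its value at $s=0$. Since $f$ is invariant under rotations and $r=1+O(\eta)$ on the support of $\bb$, formula \eqref{eq:cyl} gives
\begin{equation}\label{eq:rotation}
\delta\E([\bb,q])=\int_{\Sp}\T_\bb\dx\omega+O(\eta)\,,\qquad\T_\bb:=\int_0^\infty\big(q':[\bb',q]+h^2Dg(q):[\bb,q]\big)\dx s\,.
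\end{equation}
Moreover $\eta\|[\bb,q]\|_{L^2(\Omega)}^2=O(\eta^2)$. As $\int_0^{1/h}|q|^4\dx s\leq C(1+J)$, we have
\begin{equation}\label{eq:Tbound}
|\T_\bb|\leq C\sup_s(|\bb|+|\bb'|)\,(1+J)^{3/4}\,.
\end{equation}

The next proposition says that the torque $\T_\bb$ differs from that of the optimal profile by an amount which is \emph{linear} in the excess energy. The energy alone would only give a square root. We write $(\nabla a)_u=u\nabla a_++(1-u)\nabla a_-$, and $\eu$ is Euler's number.

\begin{proposition}\label{prop:torque}
There are a tangent field $\mm(t,\omega)$ and a function $x(t,\omega)\geq0$ such that for every $\bb$ as above
\[
\T_\bb\wto\big((\nabla a)_\chi+\mm\big)\cdot(\bb_0\times\omega)\qquad\text{in }L^{4/3}((0,T)\times\Sp)\,,
\]
and almost everywhere
\begin{equation}\label{eq:m}
|\mm|\leq\Big(\frac\eu{\sin\theta}+C\Big)x\,,\qquad\int_{\Sp}x\dx\omega\leq D\,,\qquad\int_{\Sp}|\mm|\dx\omega\leq CD^{3/4}\,.
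\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1 (Three balance laws).} Let $\phi(t,\omega)$ be smooth. If $\bb_0\times\omega=0$, then $[\phi\bb,q]\in H_0^1$, and \eqref{eq:negligible} gives $\T_\bb\wto0$. By \eqref{eq:Tbound} and linearity, the weak limit of a general $\T_\bb$ is therefore the scalar product of $\bb_0\times\omega$ with a fixed tangent field. This defines $\mm$.

Next, $g$ is invariant under rotations about $\ee_3$, and $|[\ee_3,q]|^2\leq C|q-Q_\infty|^2\leq CU$. Hence $|\delta\E(\phi[\ee_3,q])|\leq C\eta\iint r\sqrt{kU}=O(\eta)$. Using $Z=\phi\min\{hs,1\}[\ee_3,q]$ in \eqref{eq:negligible}, we get $\T_{(1-hs)_+\ee_3}\wto0$. Since $\nabla a_\pm$ is orthogonal to $\ee_3\times\omega$, so is $\mm$. Therefore
\begin{equation}\label{eq:meridian}
|\mm|\sin\theta=|\mm\cdot\vv(\omega)|\,.
\end{equation}

Finally, take $Y=\eta\phi\min\{s,1/h\}\,\omega$. Then $Y=O(\eta)$ and $\nabla Y=\phi\chi_{\{s<1/h\}}\omega\otimes\omega+O(\eta)$. By \eqref{eq:negligible} and \eqref{eq:inner},
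\begin{equation}\label{eq:H}
H:=\int_0^{1/h}\Big(\frac12|q'|^2-U-k\Big)\dx s\wto0\qquad\text{as measures on }[0,T]\times\Sp\,.
\end{equation}

\textit{Step 2 (The torque on a ray with $J\leq8$).} We may replace $q$ by $\R(q)$ in $\T_\bb$ with an error $O(\sqrt\eps)$. Indeed, $z=q-\R(q)$ is $O(\sqrt\eps)$ and normal to $\N$. Differentiating $z:[\mathbf{c},\R(q)]=0$ for fixed vectors $\mathbf{c}$ shows that $z':[\bb',\R(q)]=-z:[\bb',\R(q)']$, which deals with the only term containing $z'$. Thus
\[
\T_\bb=2\int\big(\bb'\cdot(\nn\times\nn')-h^2n_3\,\bb\cdot(\nn\times\ee_3)\big)\dx s+O(\sqrt\eps)\,.
\]
We insert $\nn\times\nn'=\sigma h\,\nn\times\ee_3+\nn\times\ww$ and integrate the first of these two terms by parts. This gives
\begin{equation}\label{eq:T}
\T_\bb=\nabla a_\sigma\cdot(\bb_0\times\omega)+2\int\ww\cdot\big(\bb'\times\nn+\sigma h\,\bb\times\ee_3\big)\dx s+O(\sqrt\eps)\,.
\end{equation}

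\textit{Step 3 (Cancellation of the linear term).} Let $X=K+J-a_u$. Fix a sign $\sigma$, let $\nb$ be the corresponding optimal profile, and choose $\bb=(1-hs)_+\,\nb\times\ee_3$. Then $\bb_0\times\omega=\vv(\omega)$. From $(\nb\times\ee_3)'=-\sigma h\bar n_3\,\nb\times\ee_3$ we get, for $s<1/h$, that $|\bb|+|\bb'|+|\vv(\nb)|\leq C\sin\theta$ and
\[
\bb'\times\nb+\sigma h\,\bb\times\ee_3=-h\vv(\nb)-\sigma h(1-hs)|\vv(\nb)|^2\,\nb\,.
\]
Consider a ray with $J\leq8$ and sign $\sigma$, and put $I=2h\int_0^{1/h}|\ww||\nn-\nb|\dx s$. Since $\ww\cdot\nb=\ww\cdot(\nb-\nn)$, formula \eqref{eq:T} yields
\[
\Big|\T_\bb-\nabla a_\sigma\cdot\vv(\omega)+2h\int_0^{1/h}\ww\cdot\vv(\nb)\dx s\Big|\leq CI\sin\theta+C\sqrt\eps\,.
\]
On the other hand, $|\nn'|^2-h^2|\vv(\nn)|^2=|\ww|^2+2\sigma h\,\ww\cdot\vv(\nn)$, so Lemma \ref{lem:ray} gives
\[
\Big|\sigma H-2h\int_0^{1/h}\ww\cdot\vv(\nn)\dx s\Big|\leq\int_0^\infty(|\ww|^2+e_\perp+k)\dx s+C\eps\leq X+C\sqrt\eps\,.
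\]
The two integral terms on the left differ by at most $I$. By \eqref{eq:gron} and Schur's test,
\[
I\leq h\int_0^{1/h}\!\!\int_0^{1/h}\eu^{h|s-\tilde s|}|\ww(s)||\ww(\tilde s)|\dx s\dx{\tilde s}\leq(\eu-1)\|\ww\|_{L^2}^2\leq(\eu-1)X+C\sqrt\eps\,.
\]
On these rays we have thus proved
\begin{equation}\label{eq:key}
\big|\T_\bb+\sigma H-\nabla a_\sigma\cdot\vv(\omega)\big|\leq(\eu+C\sin\theta)X+C\Big|u-\frac{1+\sigma}2\Big|+C\sqrt\eps\,.
\end{equation}
This inequality holds on all other rays too. If $J\leq8$ and the sign is $-\sigma$, the left side is at most $X+C$ and $|u-\frac{1+\sigma}2|=1$. If $J>8$, then $|H|\leq K+J\leq2X$, and the other two terms are at most $CX\sin\theta$ by \eqref{eq:Tbound}.

\textit{Step 4 (Passage to the limit).} The limit of $X$ is $\tau\mu+y+j$. Let $x$ be the density of its absolutely continuous part. Since $\mu$ is singular, $\int x\leq D$ by \eqref{eq:D}. We pass to the limit in \eqref{eq:key} in the sense of measures, use \eqref{eq:H}, and take absolutely continuous parts. On $\{\chi=\frac{1+\sigma}2\}$ this gives $|\mm\cdot\vv(\omega)|\leq(\eu+C\sin\theta)x$. With \eqref{eq:meridian} we obtain the first bound in \eqref{eq:m}.

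For $\bb=(1-hs)_+\ee_i$ and fixed $0<\delta\leq1$, formulas \eqref{eq:T} and \eqref{eq:Tbound} show that
\[
|\T_\bb-(\nabla a)_u\cdot(\ee_i\times\omega)|\leq C(\delta+X/\delta)+o(1)
\]
on every ray. Hence $|\mm|\leq C(\delta+x/\delta)$. We use this where $\sin\theta<\delta$ and the first bound elsewhere, and find $\int|\mm|\leq C(\delta^3+D/\delta)$. As $D$ is bounded, optimizing in $\delta$ finishes the proof.
\end{proof}

\subsection{The dissipation inequality in the limit}

For a tangent field $B$ on $\Sp$, let $\|\nabla B\|$ be the supremum over $\Sp$ of the sum of the singular values of its covariant derivative. Given also a function $\psi$, we define
\begin{align*}
\II(B)={}&\int aB\cdot\nu\dx\mu+\int(\psi^2-\lambda)\dx{\bar P}+\int(|B|^2+\lambda)\dx{\bar K}\\
&+\int\nabla B:\dx{\big((\bar K+\bar P)\id-\bar M\big)}+\|\nabla B\|\big(\bar N+j(\Sp)\big)\,.
\end{align*}

\begin{proposition}\label{prop:diss}
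Let $0\leq t_1<t_2\leq T$, and let $\psi$ and $B$ be $C^1$ on $[t_1,t_2]\times\Sp$. Then
\[
\Big[\E+\tau\int_{\Sp}\chi\psi\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\Big(\II(B)+\int_{\Sp}\big(\tau\chi\partial_t\psi-\lambda a_\chi+\mm\cdot B\big)\dx\omega+CD\Big)\dx t\,,
\]
where $C$ depends only on $h$ and on $\sup|B|$.
\end{proposition}

\begin{proof}
One half of the dissipation controls the velocity. By \eqref{eq:velocity},
\begin{equation}\label{eq:half1}
\frac{\mathrm d}{\mathrm dt}\,\eta L\int_{\Sp}u\psi\leq\frac\eta2\|\partial_tQ\|_{L^2}^2+\int_{\Sp}\big(\eta Lu\,\partial_t\psi+\psi^2P\big)\,.
\end{equation}
The other half controls the force. For $Z\in H^1_0$, expanding $\|\partial_tQ+Z\|_{L^2}^2$ gives
\begin{equation}\label{eq:half2}
0\leq\frac\eta2\|\partial_tQ\|_{L^2}^2-\delta\E(Z)+\frac\eta2\|Z\|_{L^2}^2\,.
\end{equation}
We choose $Z=(Y_1+Y_2)\cdot\nabla Q-[\bb,q]$ with
\[
Y_1=\min\{r,2\}B\,,\qquad Y_2=\lambda\min\{r-1,1\}\,\omega\,,\qquad\bb=(1-hs)_+\,\omega\times B\,.
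\]
The first field moves the line, and the second follows the changing width of the boundary layer. The rotation restores the boundary condition: $\bb_0\times\omega=B$, so $[\bb_0,Q_b]=B\cdot\nabla Q_b$ and $Z\in H_0^1$. Since $Y_1+Y_2=B+O(1-1/r)$, inequality \eqref{eq:N} gives
\[
\frac\eta2\|Z\|_{L^2}^2\leq\int_{\Sp}|B|^2K+CN+O(\eta)\,.
\]

The tangential block of $\nabla Y_1$ is $\min\{1,2/r\}\nabla B$. The rest of its symmetric part is bounded by $C|B|$ and vanishes for $r<2$. After multiplication by $\min\{1,2/r\}$, the weights $r$ and $r^3$ of \eqref{eq:cyl} lie in $[1,r]$ and $[1,r^3]$. The matrix $\eta^2\partial_iq:\partial_lq-k\delta_{il}$ of tangential derivatives has operator norm at most $k$. So replacing the weights by $1$ in \eqref{eq:inner} costs at most $\|\nabla B\|N$, and
\[
-\delta\E(Y_1\cdot\nabla Q)\leq\int_{\Sp}\big((K+J)\id-M\big):\nabla B+(\|\nabla B\|+C)N\,.
\]
Next, $\nabla Y_2=\lambda\,\omega\otimes\omega+O(1-1/r)$. Up to $O(N)$, the sum of $-\delta\E(Y_2\cdot\nabla Q)$ and the last term of \eqref{eq:dissipation} is therefore
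\[
-\lambda\iint\Big(\frac12|q'|^2-U-k+2h^2g(q)\Big)=-\lambda\int_{\Sp}(J-K)+2\lambda\iint\frac{f(q)}{\eps^2}\,.
\]
By \eqref{eq:A}, the last term contributes at most $Cj(\Sp)$ in the limit.

We add \eqref{eq:dissipation}, \eqref{eq:half1} and \eqref{eq:half2}, integrate in time and pass to the limit, using $J\wto\bar P+a_\chi+j$, \eqref{eq:rotation} and Proposition \ref{prop:torque}. The claim follows because $\int(a_\chi\dv B+(\nabla a)_\chi\cdot B)=\int\chi\dv(aB)=\int aB\cdot\nu\dx\mu$.
\end{proof}

\subsection{Comparison with the smooth solution}

Fix $t_0\in[0,T)$. We work on a short interval to the right of $t_0$. Let $d$ be the signed distance to $\Gamma(t)=\partial F(t)$, negative in $F(t)$. (If $\Gamma$ is empty, take $d=\pm1$.) Choose $d_0>0$ so small that:
\begin{itemize}
\item $d$ is smooth on $\{|d|\leq2d_0\}$;
\item on this set, the norm $\gamma$ of the differential of the nearest point projection onto $\Gamma$ lies in $[\frac9{10},\frac{11}{10}]$;
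\item a pole that is not on $\Gamma(t_0)$ stays outside this set.
\end{itemize}
We extend the velocity by $V=-\partial_td$, so that $\nabla V\cdot\nabla d=0$. Let $\zeta(d)=(1-d^2/d_0^2)_+^4$. Let $\vartheta$ be a smooth, odd, non-decreasing function of $d$, equal to $d$ near $0$ and constant for $d\geq d_0$. Set
\[
\Xi=\zeta(d)\nabla d\,,\qquad\psi=\vartheta-\dv\Xi-\frac a\tau\,,\qquad W=V+\lambda d\,.
\]
Let $B_0$ be a smooth field supported in $\{|d|<2d_0\}$ with $B_0=W\nabla d$ on $\{|d|\leq d_0\}$. The law \eqref{eq:law} says exactly that $\psi=W$ on $\Gamma$. The relative energy is
\[
\GG=D+\tau G\,,\qquad G=\int(1-\Xi\cdot\nu)\dx\mu+\int_{\Sp}|\chi-\chi_F||\vartheta|\dx\omega\,.
\]
It vanishes if and only if $\chi=\chi_F$ and $D=0$. Since $|\chi-\chi_F||\vartheta|=(\chi-\chi_F)\vartheta$, the divergence theorem gives
\[
\GG=\E+\tau\int_{\Sp}\chi\psi-\int_{\Sp}a_--\tau\int_F\vartheta\,.
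\]
We differentiate the last two terms, using $\partial_ta_\pm=-\lambda a_\pm$ and $\vartheta=0$ on $\Gamma$. Proposition \ref{prop:diss} becomes
\begin{equation}\label{eq:relative}
\big[\GG\big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\Big(\II(B)+\II_0+\int_{\Sp}|\mm||B|\dx\omega+CD\Big)\dx t\,,
\end{equation}
where $\II_0=\tau\int(\chi-\chi_F)\partial_t\vartheta\dx\omega-\tau\int\partial_t\Xi\cdot\nu\dx\mu$.

\begin{lemma}\label{lem:smooth}
For almost every $t$ we have $\II(B_0)+\II_0\leq C\GG$.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to $O(1-\Xi\cdot\nu)$. This error controls $\min\{d^2,1\}+|\nu-\Xi|^2$. In particular, every bounded quantity is $\equiv0$ on $\{|d|\geq d_0\}$.

Put $z=|B_0|^2-\psi^2+2\lambda-2\nu\cdot\nabla_\nu B_0$. It vanishes when $d=0$ and $\nu=\nabla d$, so $z^2\equiv0$. By Lemma \ref{lem:equi}, the terms of $\II(B_0)$ that contain $\bar K$, $\bar P$ or $\bar M$ have the density
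\[
(\psi^2-\lambda+\dv B_0)(\bar K+\bar P)+z\bar K+O(y)=\Big(\psi^2-\lambda+\dv B_0+\frac z2\Big)\tau\mu+O(y+z^2\mu)\,.
\]
By \eqref{eq:D} it follows that
\[
\II(B_0)+\II_0\leq\tau\int R\dx\mu+\tau\int(\chi-\chi_F)\partial_t\vartheta\dx\omega+C\GG\,,
\]
where
\[
R=\frac{\psi^2+|B_0|^2}2+\dv B_0-\nu\cdot\nabla_\nu B_0+\frac a\tau B_0\cdot\nu-\partial_t\Xi\cdot\nu\,.
\]
On $\{|d|\leq d_0\}$ we have $\psi-W=O(d)$ and $\nabla^2d\,\nabla d=0$. Therefore
\begin{gather*}
\frac{\psi^2+|B_0|^2}2\equiv\psi W\,,\qquad\dv B_0=\lambda+W\Delta d\,,\qquad\nu\cdot\nabla_\nu B_0\equiv\lambda+\nu\cdot\nabla V\,,\\
B_0\cdot\nu\equiv W\,,\qquad\partial_t\Xi\cdot\nu\equiv-\zeta'(d)W-\nu\cdot\nabla V\,,\qquad\dv\Xi\equiv\zeta'(d)+\Delta d\,.
\end{gather*}
Hence $R\equiv W(\psi+\dv\Xi+a/\tau)=W\vartheta\equiv\vartheta B_0\cdot\nu$. Now $\int\vartheta B_0\cdot\nu\dx\mu=\int(\chi-\chi_F)\dv(\vartheta B_0)\dx\omega$. Since $\partial_td+B_0\cdot\nabla d=\lambda d$ near $\Gamma$, we have $|\partial_t\vartheta+\dv(\vartheta B_0)|\leq C|\vartheta|$, and the lemma follows.
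\end{proof}

If the line stays away from the poles, \eqref{eq:m}, \eqref{eq:relative} and Gronwall's lemma now finish the proof. Near a crossing time we will modify $B_0$ so that it vanishes at the pole. The next lemma controls the cost of this modification.

\begin{lemma}\label{lem:height}
There is $c>0$ such that $\mu(\{|d|\geq\rho\})\leq2G$ whenever $0<\rho<d_0$ and $G\leq c\rho^2$.
\end{lemma}

\begin{proof}
For $\omega\in\Gamma$ let $\Theta(\omega)$ be the integral of $|\chi-\chi_F|$ over the normal segment $\{|d|<d_0\}$ through $\omega$. Then $\int_\Gamma\Theta^2\leq C\int|\chi-\chi_F||\vartheta|\leq CG$. The variation of $\Theta$ along $\Gamma$ is controlled by the component of $D\chi$ orthogonal to $\nabla d$. It is thus at most $C\int|\nu-\Xi|\dx\mu\leq C\sqrt G$, as $\mu(\Sp)$ is bounded. Since $\Gamma$ is one-dimensional, $\|\Theta\|_{L^\infty}\leq C\sqrt G<\rho$.

It follows that $\chi$ is non-constant on almost every normal segment $\{|d|<\rho\}$. By slicing and the area formula \cite{AFP},
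\[
\int_{\{|d|<\rho\}}\gamma\dx\mu\geq\mathcal{H}^1(\Gamma)\,.
\]
On the other hand, $1/\gamma$ is the area element in normal coordinates, so $\dv(\gamma\nabla d)=0$ and
\[
\int\gamma\,\Xi\cdot\nu\dx\mu=\mathcal{H}^1(\Gamma)+\int(\chi-\chi_F)\gamma\,\zeta'(d)\dx\omega\leq\mathcal{H}^1(\Gamma)\,.
\]
Extending $\gamma$ by $1$, we get $\int\gamma\dx\mu\leq\mathcal{H}^1(\Gamma)+\frac{11}{10}G$. Subtracting gives $\mu(\{|d|\geq\rho\})\leq\frac{11}9G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The property ``$\chi(t)=\chi_{F(t)}$ and $D(t)=0$'' holds at $t=0$. It passes to increasing limits of times, because $\chi$ is continuous, $\eu^{-Ct}\E$ is non-increasing and $D\geq0$. It suffices to show that if it holds at $t_0<T$, then $\GG=0$ shortly after $t_0$.

\textit{Step 1 (Contact with the poles).} Suppose that a pole $p$ lies on $\Gamma(t_0)$. Then $t_0>0$. Near $t_0$ the curves are normal graphs over a fixed analytic curve, and the height solves a scalar quasilinear parabolic equation with real analytic coefficients. Smooth solutions of such an equation on a circle are real analytic in space and time after the initial time \cite{Ang,EPS}. Hence $\rho_p(t)=d(p,t)$ is analytic near $t_0$.

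We translate time so that $t_0=0$. Call a pole $p\in\Gamma(0)$ \emph{active} if $\rho_p$ is not identically zero, and let $k_p\geq1$ be its order of vanishing. At an active pole,
\[
B_0(p)=(\lambda\rho_p-\dot\rho_p)\nabla d(p)=O(t^{k_p-1})\,,\qquad\dot\rho_p/\rho_p=k_p/t+O(1)\,.
\]
At any other pole $B_0$ vanishes.

\textit{Step 2 (An improvement of decay).} Let $S$ be a set of active poles. Let $k$ be the largest order in $S$, with $k=0$ if $S$ is empty. Let $l$ be the smallest order of an active pole outside $S$, with $l=\infty$ if there is none. We read $t^\infty$ as $0$. We claim that
\begin{equation}\label{eq:claim}
k\leq l\quad\text{and}\quad\GG=O(t^{4k})\qquad\Longrightarrow\qquad\GG=O(t^{4l})\,.
\end{equation}
Choose a bounded smooth function $\ell$ with $\ell=0$ on $(-\infty,\frac1{100}]$, $\ell(1)=1$ and $0\leq\ell'\leq1.02$. For $p\in S$ choose fixed cut-offs $0\leq\phi_p\leq1$, equal to $1$ near $p$, with disjoint supports in $\{|d|<d_0\}$. For small $t>0$ put
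\[
B=B_0+B_1\,,\qquad B_1=\sum_{p\in S}(\dot\rho_p-\lambda\rho_p)\,\ell(d/\rho_p)\,\phi_p\nabla d\,,\qquad\Lambda=1.02\,\frac kt\,.
\]
Then $B$ is uniformly bounded, $B(p)=0$ for $p\in S$, and $\|\nabla B_1\|\leq\Lambda+C$. On the support of $B_1$ we have $|d|\geq ct^k$. As $G=O(t^{4k})$, Lemma \ref{lem:height} shows that this support has $\mu$-measure at most $2G$. The matrix $(\bar K+\bar P)\id-\bar M$ has operator norm at most $\bar K+\bar P=\tau\mu+y$. With \eqref{eq:D} we get
\[
\II(B)-\II(B_0)\leq(\Lambda+C)(D+2\tau G)\,.
\]
On the hemisphere centred at a pole $p$ we have $|B|\leq|B(p)|+\min\{C,(\Lambda+C)\dist(\cdot,p)\}$ and $1/\sin\theta\leq1/\dist(\cdot,p)+C$. So \eqref{eq:m} gives
\[
\int_{\Sp}|\mm||B|\dx\omega\leq(\eu\Lambda+C)D+Ct^{l-1}D^{3/4}\,.
\]
Inserting these two bounds and Lemma \ref{lem:smooth} into \eqref{eq:relative}, we arrive at
\begin{equation}\label{eq:singular}
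\big[\GG\big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\Big(\Big(\frac{\alpha k}t+C\Big)\GG+Ct^{l-1}\GG^{3/4}\Big)\dx t\,,\qquad\alpha=1.02\,(1+\eu)<4\,.
\end{equation}
Let $Y(t_2)$ be the sum of the right side, $\GG(t_1)$ and a small positive number. Then $\GG\leq Y$ and $\frac{\mathrm d}{\mathrm dt}Y^{1/4}\leq(\frac{\alpha k}{4t}+C)Y^{1/4}+Ct^{l-1}$. We integrate, use $l>\alpha k/4$, and let the small number tend to zero:
\[
\GG(t)^{1/4}\leq C(t/t_1)^{\alpha k/4}\,\GG(t_1)^{1/4}+Ct^l\,.
\]
If $k=0$, the factor $(t/t_1)^{\alpha k/4}$ is absent and we take $t_1=0$. Otherwise $\GG(t_1)^{1/4}=O(t_1^k)$, and the first term tends to zero with $t_1$ because $\alpha<4$. This proves \eqref{eq:claim}.

\textit{Step 3 (Conclusion).} We apply \eqref{eq:claim} first with $S=\emptyset$, and then add the active poles one at a time in order of increasing $k_p$. In the last application $l=\infty$, so $\GG=0$ for small $t$.

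Thus $\chi=\chi_F$ and $D=0$ on $[0,T]$. The sets converge uniformly in time by \eqref{eq:uF}. The energies converge uniformly because they are monotone after multiplication by $\eu^{-Ct}$ and their limit is continuous. Finally, \eqref{eq:measure} follows from \eqref{eq:recovery}.
\end{proof}

\section{Limit problem, transition and hysteresis}

The surface terms of $\E_0^\tau(F)$ add up to $4\pi\kappa-2\kappa\int_F\cos\theta$. Among sets of area $v=2\pi(1-\cos\theta)$, the cap $F_\theta$ is the only minimizer of this expression. By the isoperimetric inequality it also minimizes the perimeter. Hence, for every set $F$,
\begin{equation}\label{eq:caps}
\E_0^\tau(F)\geq I_\tau(|F|)\,,\qquad I_\tau(v):=\E_0^\tau(F_\theta)=4\pi\kappa+\frac{\pi\tau^2}{2\kappa}-2\pi\kappa\Big(\sin\theta-\frac\tau{2\kappa}\Big)^2\,,
\end{equation}
with equality only for the cap. The function $I_\tau$ is the energy landscape computed in \cite{ACS1}. It has strict local minima at $v=0$ and $v=4\pi$, and at $v=2\pi$ if $\tau<2\kappa$.

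\begin{proof}[Proof of the third part of Theorem \ref{thm:static}]
A minimizer exists by Proposition \ref{prop:fg} and lower semicontinuity. Since $I_\tau$ is concave in $\sin\theta$, its minimum is $\min\{4\pi\kappa,2\pi(\kappa+\tau)\}$. The lower bound now follows from \eqref{eq:lower}. For the upper bound we use the second part of the theorem, with $F=F_{\pi/2}$ if $\tex\leq\kappa$ and with $F=\emptyset$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $v(Q)=\int_{\Sp}u_Q$, and let $\tau'=\tex-C\eta$ be the tension in \eqref{eq:lower}. For $0<z<1$ we have
\begin{equation}\label{eq:levels}
\big||\{u_Q>z\}|-v(Q)\big|\leq|\{0<u_Q<1\}|\,.
\end{equation}

\textit{Step 1 (Existence).} We follow Kohn and Sternberg \cite{KS}. Let $v_0=0$, or $v_0=2\pi$ if $\tau<2\kappa$. Let $\mathcal{V}$ be a closed interval which is a neighbourhood of $v_0$ in $[0,4\pi]$ and on which $v_0$ is the only minimum point of $I_\tau$. The set $\{v(Q)\in\mathcal{V}\}$ is sequentially weakly closed. It contains the map constructed in Section 4 for the cap of area $v_0$. So $\Eex$ has a minimizer $Q$ on this set, with $\eta\Eex(Q)\leq I_{\tex}(v_0)+C\eta$.

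By compactness, the lower bound and \eqref{eq:caps}, these minimizers form a recovery sequence for that cap. Thus $v(Q)\to v_0$, the constraint is inactive, and $Q$ is a local minimizer. By \eqref{eq:recovery} and \eqref{eq:levels}, the areas $|\{u_Q>z\}|$ tend to $v_0$ uniformly in $z$. On a fixed neighbourhood of $v_0$ we have $I_{\tau'}\geq I_{\tau'}(v_0)$. Hence \eqref{eq:lower} gives $\eta\Eex(Q)\geq I_{\tex}(v_0)-C\eta$.

\textit{Step 2 (Barrier).} Let $\theta_*<\pi/2$ satisfy $\sin\theta_*=\tau'/(2\kappa)$, and let $v_*=|F_{\theta_*}|$. Every path from $Q^{DP}$ to $Q^{SR}$ contains a map $Q$ with $v(Q)=v_*$. For all $v$,
\[
I_{\tau'}(v_*)-I_{\tau'}(v)=2\pi\kappa(\sin\theta-\sin\theta_*)^2\leq2\pi\kappa|\cos^2\theta-\cos^2\theta_*|\leq2\kappa|v-v_*|\,.
\]
By \eqref{eq:lower}, \eqref{eq:caps} and \eqref{eq:levels}, $\eta\Eex(Q)\geq I_{\tau'}(v_*)-C\eta$, which is the claimed bound.

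\textit{Step 3 (Loss of stability).} We pass to the limit in a second inner variation, in the spirit of \cite{Le}. Let $\tau>2\kappa$ and let $Q$ be a recovery sequence for $F_{\pi/2}$ that consists of local minimizers. Take a cut-off $0\leq\phi(\theta)\leq1$, equal to $1$ near $\pi/2$ and supported in $\{|\theta-\pi/2|<\delta\}$. In spherical coordinates let $\Psi_z(\theta,\varphi)=(\theta+z\phi(\theta),\varphi)$, and let $R$ be the rotation about $\ee_\varphi$ by the angle $z\phi(\theta)(1-s)_+$. Define $Q^z$ by letting its profile at $\Psi_z(\omega)$ be $Rq_\omega R^\top$. For small $z$ this is a continuous curve in $\A$.

Put $E_\eta(z)=\eta\Eex(Q^z)$. After the change of variables $\Psi_z$ in \eqref{eq:cyl}, the parameter $z$ enters only through coefficients that are smooth in $z$, and through $g(RqR^\top)$ on $\{s\leq1\}$. So $E_\eta$ is bounded in $C^3$ near $0$, for both kinds of $g$. Local minimality gives
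\begin{equation}\label{eq:stable}
E_\eta(z)\geq E_\eta(0)-C_\delta|z|^3\,.
\end{equation}

We compute the limit of $E_\eta(z)$ from \eqref{eq:recovery}. The weights and the tangential derivatives of $R$ contribute $o(1)$. Near the equator $\Psi_z$ is a translation in $\theta$, so the line part tends to $2\pi\tau\cos z$. The difference $J(RqR^\top)-J(q)$ is an integral over $[0,1]$ that is affine in $q'$ and bounded by $C(1+J)^{3/4}$. By \eqref{eq:bog} and \eqref{eq:gron}, along a subsequence and for almost every $\omega$, the profile $q$ tends on $[0,1]$ to the optimal profile $\bar q$, uniformly and weakly in $H^1$. Therefore
\[
E_\eta(z)\to2\pi\tau\cos z+\int_{\Sp}J(R\bar qR^\top)\det D\Psi_z\dx\omega\,.
\]
The profile $R\bar qR^\top$ takes values in $\N$, and its residual $\ww$ is $O(|z|\phi)$ and supported in $[0,1]$. Hence $J(R\bar qR^\top)\leq a_\sigma(\Psi_z(\omega))+Cz^2\phi^2$. For small $z$ the limit is thus at most
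\[
\E_0^\tau(F_{\pi/2+z})+C\delta z^2=\E_0^\tau(F_{\pi/2})+\big(\pi(2\kappa-\tau)+C\delta\big)z^2+O(z^4)\,,
\]
with $C$ independent of $\delta$. For small $\delta$ this contradicts \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loop}]
For caps, \eqref{eq:law} is \eqref{eq:ode}, so Theorem \ref{thm:flow} applies as long as $0<\theta<\pi$. Suppose that $\theta$ reaches $0$ or $\pi$ at a time $t_c$. The limit energy is continuous at $t_c$. As at the beginning of the proof of Theorem \ref{thm:flow}, $\Qex(t_c)$ is then a recovery sequence for $\emptyset$ or $\Sp$. We apply the theorem again from $t_c$ on, with empty boundary. Local uniformity follows as in Step 3 of that proof.

Now let $h\equiv1$, and let $F_{\theta(t)}$ tend to one of the stable caps $F_*$ in the statement. Choose an interval $\mathcal{V}$ around $v_0=|F_*|$ as in Step 1 above. For large fixed $t_1$, the area of $F_{\theta(t_1)}$ lies in the relative interior of $\mathcal{V}$, and its energy is smaller than $I_\tau$ on the relative boundary of $\mathcal{V}$. The energy decreases along the flow and $v(\Qex(t))$ is continuous. By the lower bound and \eqref{eq:caps}, $v(\Qex(t))\in\mathcal{V}$ for all $t\geq t_1$ once $\eta$ is small.

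Take any times $t_\eta\to\infty$. Since $t_1$ is arbitrary, $\limsup\eta\Eex(\Qex(t_\eta))\leq\E_0^\tau(F_*)$, and every limit set has its area in $\mathcal{V}$. By \eqref{eq:caps}, $\Qex(t_\eta)$ is a recovery sequence for $F_*$. This gives uniform convergence on $[0,\infty)$.
\end{proof}

Hysteresis for the flow \eqref{eq:flow} can now be read off from \eqref{eq:ode}. Put $h_s=\tau/(2\kappa)$, so that
\[
\frac{\mathrm d}{\mathrm dt}|\cos\theta|=|\cos\theta|\Big(1-\frac{h(t)}{h_s}\sin\theta\Big)\,.
\]
Start at a field $h_0>h_s$ with a ring slightly off the equator. If the field is kept at $h_0$, the ring returns to the equator. If the field is lowered below $h_s$ for long enough, the ring reaches a pole in finite time. The resulting dipole then persists, whatever positive values the field takes afterwards, and in particular when it comes back to $h_0$. Two histories with the same initial data and the same final field thus end in different states. For $h=1$ the threshold $\tau=2\kappa$ reads $\beta s_*=4\sqrt[4]{24}/\pi$, which is the value obtained from the limit energy in \cite{ACS1}.

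\end{document}
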